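\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\Alt{\mathrm{Alt}}
\newcommand\phead[1]{\medskip\noindent\textbf{#1}}

\title{Cycle factors in random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, with high probability, once every vertex in the $n$-vertex random directed graph process has an in-neighbour and an out-neighbour, the digraph contains every orientation of every $n$-vertex cycle factor with girth at least $K\log n/\log\log n$. Here $K$ is an absolute constant, and the girth is optimal up to its value. We also locate the threshold of each such factor to within $O(1/n)$, and find asymptotically how many changes of direction guarantee that a spanning cycle is present at any given point of the process. This strengthens results of Montgomery on oriented Hamilton cycles. The undirected version of our theorem answers a question of Cohen Antonir, Lichev and Zhukovskii.
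\end{abstract}

\section{Introduction}

A spanning structure often appears in a random graph at the moment when the last local obstruction to it disappears. The classical example concerns the \emph{random graph process}, in which the edges of the complete graph on $[n]$ arrive in a uniformly random order. Bollob\'as~\cite{B84} and Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that, with high probability, the edge which raises the minimum degree to 2 also creates a Hamilton cycle.

Less is known about other \emph{cycle factors}, that is, spanning unions of vertex-disjoint cycles. Throughout this paper, let
\[
L=\frac{\log n}{\log\log n}.
\]
When $p=O(\log n/n)$, the expected number of cycles of length at most $(1-\eps)L$ in $G(n,p)$ is at most $n^{1-\eps+o(1)}$, so no factor can be made from cycles this short. Kahn, Lubetzky and Wormald~\cite{KLW} found factors into cycles of length $\Theta(\log n)$ at about twice the Hamiltonicity threshold. Recently, Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} showed that, for a large constant $C$, $G(n,C\log n/n)$ is likely to contain every cycle factor with girth at least $CL$. They asked whether all these factors are already present when the random graph process becomes Hamiltonian~\cite[Section 1.6]{CLZ}.

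In the \emph{random digraph process} $D_0,D_1,\ldots,D_{n(n-1)}$, the possible directed edges on $[n]$ arrive in a uniformly random order, and $D_i$ consists of the first $i$ of them. Call a vertex of a digraph a \emph{source} if it has in-degree 0, a \emph{sink} if it has out-degree 0, a \emph{turn} if it is a source or a sink, and \emph{straight} if its in- and out-degree are both 1. Thus the turns of an oriented cycle are its changes of direction. Let $m_0$ be the first $i$ for which every vertex of $D_i$ has total degree at least 2, and let $m_1$ be the last $i$ for which $D_i$ has a turn. Frieze~\cite{F88} proved that $D_{m_1+1}$ is likely to contain a directed Hamilton cycle. Other orientations were studied by Ferber and Long~\cite{FL}, and hitting times for periodic orientations were found by Frieze, P\'erez-Gim\'enez and Pra\l at~\cite{FPP}.

The closest work to ours is that of Montgomery~\cite{M21}. He proved that, with high probability, $D_{m_1+1}$ contains every orientation of a Hamilton cycle, $D_{m_1}$ contains all but the directed one, and $D_{m_0}$ contains all those with between $n^{1/2}\log^3n$ and $n-\log^4n$ turns. We extend the first two statements to cycle factors whose girth has the smallest possible order, and replace both bounds in the third by the correct ones. Let $\cF(n,g)$ be the set of orientations of $n$-vertex cycle factors with girth at least $g$, and let $\lambda(F)$ be the number of turns of $F$.

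\begin{theorem}\label{thm:hit}
There is a constant $K$ such that, with high probability,
\begin{enumerate}[label=(\roman*)]
\item $D_{m_1}$ contains a copy of every $F\in\cF(n,KL)$ with $\lambda(F)>0$, and
\item $D_{m_1+1}$ contains a copy of every $F\in\cF(n,KL)$.
\end{enumerate}
Furthermore, let $a,b>0$ be fixed and let $g=g(n)\le n$ satisfy $g/L\to\infty$. Then
\begin{enumerate}[label=(\roman*),start=3]
\item the probability that $D_{m_0}$ contains a copy of every $F\in\cF(n,g)$ with
\[
\frac{a\sqrt{n\log n}}{\log\log n}\le\lambda(F)\le n-\frac{b\log^2n}{\log\log n}
\]
tends to $1-\exp(-\min\{a^2,4b\})$.
\end{enumerate}
\end{theorem}

Hamilton cycles are the case $g=n$ of (iii). In particular, the containment in (iii) holds with high probability when $a$ and $b$ tend to infinity, however slowly, and not when either is bounded.

Montgomery~\cite{M21} also found the threshold for each oriented Hamilton cycle in the binomial random digraph $D(n,p)$ up to a factor $1+o(1)$, in terms of its number of turns. To be more precise, one has to take into account where the turns are.

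\begin{defn}
For an $n$-vertex oriented cycle factor $F$, let $\alpha(F)$ be the largest number of turns which are pairwise at distance at least $L$ in $F$. Define $\beta(F)$ in the same way for straight vertices, and let
\[
p_F=\frac1n\max\left\{\log\frac{n}{1+\alpha(F)},\ \frac12\log(n\log n),\ \frac12\log\frac{n\log^2n}{1+\beta(F)}\right\}.
\]
\end{defn}

\begin{theorem}\label{thm:thres}
There is a constant $K$ such that, for all $p=p(n)$ and $\omega=\omega(n)\to\infty$, with high probability $D(n,p)$ contains a copy of every $F\in\cF(n,KL)$ with $p_F\le p-\omega/n$, and of no $F\in\cF(n,KL)$ with $p_F\ge p+\omega/n$.
\end{theorem}

The condition $\omega\to\infty$ is needed already for the directed Hamilton cycle~\cite{F88}. Both theorems follow from Theorem~\ref{thm:process}, which describes every stage of the process. Our methods also answer the question from~\cite{CLZ}.

\begin{theorem}\label{thm:undir}
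There is a constant $K$ such that, with high probability, the first graph with minimum degree 2 in the $n$-vertex random graph process contains a copy of every $n$-vertex cycle factor with girth at least $KL$.
\end{theorem}

The count of short cycles above shows that $K$ cannot be less than 1 in these theorems. We do not determine its best value.

We work within the framework of~\cite{M21}. The main new ingredient is a deterministic construction of linking systems of optimal depth in expanders, which uses a theorem of Gill, Lifshitz, Pyber and Szab\'o~\cite{GLPS} on products in simple groups. In Section~\ref{sec:prelim} we outline the argument, and state our main technical theorem, Theorem~\ref{thm:main}, and its application to the process, Theorem~\ref{thm:process}. These are proved in Sections~\ref{sec:main} and~\ref{sec:process} respectively.

\section{Preliminaries}\label{sec:prelim}

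\subsection{Notation}
For a digraph $D$ and $\diamond\in\{+,-\}$, $N^\diamond_D(v)$ is the set of out- or in-neighbours of $v$, and $d_D^\diamond(v,A)=|N_D^\diamond(v)\cap A|$. Paths, cycles, distance and connectivity in a digraph ignore directions, and two opposite edges form a cycle of length 2. The length of a path is its number of edges. We obtain $D^*(n,p)$ from $G(n,p)$ by replacing each edge with two opposite edges.

In a graph $G$, $\Gamma_G(U)$ is the set of vertices with a neighbour in $U$, which may meet $U$. We call $G$ \emph{$m$-joined} if there is an edge between any two disjoint sets of at least $m$ vertices. An event holds \emph{with very high probability} if it fails with probability at most $e^{-nf(n)}$, for a function $f(n)\to\infty$ depending only on the constants in the statement. Logarithms are natural, $\log^{[3]}n=\log\log\log n$, and $n$ is always large compared to any constants.

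\subsection{Proof overview}
Following~\cite{M21}, we split the early edges of the process into a pseudorandom digraph $E_0$ and a random digraph $E_1$. We show that a suitable partial embedding of $F$ can be completed in $E_0\cup E_1$ with very high probability, which permits a union bound over $F$. By McDiarmid's coupling we may treat $E_1$ as an undirected graph. This graph has a small set of bad vertices, which we cover using $E_0$.

In~\cite{M21}, the embedding is finished with one long path. We must instead partition the remaining vertices into $\Theta(n/L)$ paths with prescribed ends and lengths. We do this with a \emph{linking system}, a graph whose terminals can be joined in any pairing by paths which together cover it. Such graphs have been built from sorting networks~\cite{HMMP,DMMPS}, but their paths are too long for us. Paths of length $O(L)$ are achieved in~\cite{CLZ}, with high probability in $G(n,C\log n/n)$ for large $C$. We need a small constant in place of $C$, and very high probability.

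In an expander, any one permutation of $k=\Theta(n/L)$ terminals can be routed along disjoint paths of length $O(L)$. The difficulty is to use the same vertices for every permutation. However, there are only $2^n$ vertex sets, while $k!=\exp(\Theta(n\log\log n))$. Hence some vertex set serves for $(k!)^{1-o(1)}$ permutations. By~\cite{GLPS}, boundedly many such blocks, suitably wired together, realise every even permutation. (The construction in~\cite{CLZ} also starts by composing blocks, in that case two random ones.)

Finally, the initial partial embedding must put turns of $F$ on the turns of $D_i$, and likewise for straight vertices. If $D_i$ has $h\ge 2$ turns, then the distance from a typical one to the nearest other is about
\[
\ell(h)=\frac{\log(n/h)}{\log\log n}.
\]
We show that a spacing of $(1+o(1))\ell(h)$ can be achieved, whatever the directions of the edges in between. This is the source of the sharp constants.

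\subsection{Pseudorandomness and our main technical theorem}

\begin{defn}
Let $Y,V_0,V_1\subset[n]$ be disjoint, with $|V_0|,|V_1|\ge n/4$. A digraph on $[n]$ is \emph{$c$-pseudorandom with respect to $(Y,V_0,V_1)$} if
\begin{enumerate}[label=\textbf{A\arabic*}]
\item every set $S$ of at most $n/\log^{2/3}n$ vertices spans at most $|S|\log^{1/2}n$ edges, and\label{A1}
\item $d^+(v,V_1),d^-(v,V_1)\ge c\log n$ for every $v\notin Y$.\label{A2}
\end{enumerate}
Given an $n$-vertex oriented cycle factor $F$ and $U\subset V(F)$, an injection $\phi:U\to[n]\setminus(V_0\cup V_1)$ is a \emph{$K_0$-seed} if
\begin{enumerate}[label=\textbf{B\arabic*}]
\item $|U|\le n^{0.9}$, and every component of $F-U$ has at least $K_0L$ vertices, and\label{B1}
\item every vertex of $Y$ is the image of a vertex whose two neighbours lie in $U$.\label{B2}
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:main}
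For each $c>0$ there is some $K_0\ge10$ such that the following holds. Let $E_0$ be $c$-pseudorandom with respect to $(Y,V_0,V_1)$, and let $E_1$ be $D(n,c\log n/n)$ or $D^*(n,c\log n/n)$. Then, with very high probability, for every $n$-vertex oriented cycle factor $F$, every $K_0$-seed $\phi:U\to[n]$ extends to an embedding of $F-E(F[U])$ in $E_0\cup E_1$.
\end{theorem}

To state its application, let $\Lambda_\eps(0)=0$ and $\Lambda_\eps(h)=1+(1+\eps)(h-1)\ell(h)$ for $h\ge1$. For even $\lambda\le n$, let $C_{n,\lambda}$ be any oriented $n$-vertex cycle with exactly $\lambda$ turns, all consecutive.

\begin{theorem}\label{thm:process}
There is a constant $K$, and for each $0<\eps<1$ a constant $K_\eps$, such that with high probability the following hold for all $i\ge m_0$, where $D_i$ has $s_i$ turns and $t_i$ straight vertices.
\begin{enumerate}[label=(\roman*)]
\item $D_i$ contains every $F\in\cF(n,KL)$ with $\alpha(F)\ge Ks_i$ and $\beta(F)\ge Kt_i$.
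\item $D_i$ contains every $F\in\cF(n,K_\eps L)$ with $\lambda(F)\ge\Lambda_\eps(s_i)$ and $n-\lambda(F)\ge\Lambda_\eps(t_i)$.
\item Every oriented cycle factor $F$ of $D_i$ has $\alpha(F)\ge s_i/7$ and $\beta(F)\ge t_i/7$.
\item If $D_i$ contains $C_{n,\lambda}$, then $\lambda\ge\Lambda_{-\eps}(s_i)$ and $n-\lambda\ge\Lambda_{-\eps}(t_i)$.
\end{enumerate}
\end{theorem}

Theorem 2.4 of~\cite{M21} is (ii) for Hamilton cycles, with $\log n$ in place of $(1+\eps)\ell(h)$. By (iv), our bound is asymptotically best possible even for Hamilton cycles.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We state three components in Section~\ref{sec:comp} and combine them in Section~\ref{sec:combine}. The first is known, and the other two are proved in Sections~\ref{sec:cover}--\ref{sec:span}.

\subsection{Components of the proof of Theorem~\ref{thm:main}}\label{sec:comp}

\phead{Coupling.} We use the following form of McDiarmid's coupling~\cite{McD}. An oriented graph is a digraph with no two opposite edges.

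\begin{theorem}[{\cite[Theorem 3.1]{M21}}]\label{thm:couple}
Let $\cH$ be a set of oriented graphs on $[n]$, let $E_0$ be a digraph on $[n]$, and let $p\in[0,1]$. Then $E_0\cup D(n,p)$ is at least as likely as $E_0\cup D^*(n,p)$ to contain a member of $\cH$.
\end{theorem}

\phead{Covering bad vertices.} The next lemma adapts the argument for~\cite[Lemma 3.5]{M21}.

\begin{lemma}\label{lem:cover}
Let $E_0$ be $c$-pseudorandom with respect to $(Y,V_0,V_1)$, and let $B\subset[n]\setminus Y$ satisfy $|B|\le n/L$. Then each vertex can be given an integer \emph{level} in $[0,4L]$, and each $v\in B$ can be given four \emph{children}, so that the following hold. The children of $v$ are two out-neighbours and two in-neighbours of $v$, which lie in $V_1$ and have lower level than $v$. All $4|B|$ children are distinct.
\end{lemma}

\phead{Partitioning into short paths.} Most of our work goes into the following lemma.

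\begin{lemma}\label{lem:span}
For each $c>0$ there is some $K_1\ge1$ such that the following holds. Let $V_0\subset[n]$ satisfy $|V_0|\ge n/4$, and let $G=G(n,c\log n/n)$. With very high probability, there is a set $B$ of at most $200n\log^{[3]}n/\log n$ vertices with the following property.

Let $V_0\setminus B\subset A\subset[n]\setminus B$, and let $n_1,\ldots,n_k\in[K_1L,3K_1L]$ be integers with sum $|A|$. Let $x_1,y_1,\ldots,x_k,y_k\in[n]\setminus(A\cup B)$, with no vertex listed more than twice. Then $A$ can be partitioned into paths $P_1,\ldots,P_k$ of $G$, where $P_i$ has $n_i$ vertices, starts at a neighbour of $x_i$ and ends at a neighbour of $y_i$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0=K_1+10$. Up to isomorphism there are at most $4^n$ choices for $F$, and each has at most $2^nn^{n^{0.9}}$ seeds. It therefore suffices to treat one $F$ and one $\phi$. By Theorem~\ref{thm:couple}, applied to the images of $F-E(F[U])$ under bijections extending $\phi$, we may assume that $E_1=D^*(n,c\log n/n)$. Let $G$ be its underlying graph, and suppose that $B$ is as in Lemma~\ref{lem:span}.

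Let $U'$ be the set of vertices of $U$ with a neighbour outside $U$, and let $B'=(B\setminus\phi(U))\cup\phi(U')$. Then $|B'|=o(n/L)$, and $B'\cap Y=\emptyset$ by~\ref{B2}. Apply Lemma~\ref{lem:cover} to $B'$. As $\phi(U)\cap V_1=\emptyset$, every child lies in $B'\setminus\phi(U)$ or in $V_1\setminus B$.

Suppose that $z\in V(F)$ has been embedded to $v\in B'$. To \emph{grow from $z$}, embed the unembedded neighbours of $z$ to distinct children of $v$, respecting the directions of the edges, and then grow from any of these neighbours whose image is in $B'$. Levels decrease, so this stops within $4L$ steps in each direction, at a vertex with image in $V_1\setminus B$.

First grow from every vertex of $U'$. Then, while $B'$ has an unused vertex, take one, $v$, of highest level. Choose $z\in V(F)$ at distance more than $K_0L$ from all embedded vertices, embed $z$ to $v$, and grow from $z$. There is such a $z$, since every embedded vertex is within distance $4L$ of one of at most $|U|+|B|=o(n/L)$ vertices. No vertex is used twice. Indeed, each vertex is the child of at most one parent, and when $v$ is selected its parent, having higher level, has already been dealt with.

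All of $B$ is now used. By~\ref{B1} and the choice of the vertices $z$, each component of the unembedded part of $F$ has at least $K_0L-8L-1\ge K_1L+1$ vertices. Embed one vertex of each remaining cycle, and then repeatedly a middle vertex of any remaining path with more than $3K_1L$ vertices, to arbitrary unused vertices of $V_1\setminus B$. This takes at most $n/L$ vertices, and leaves paths with between $K_1L$ and $3K_1L$ vertices.

Every edge of $F-E(F[U])$ between embedded vertices is mapped to an edge of $E_0$. Every embedded vertex with an unembedded neighbour has its image in $V_1\setminus B$. We have only used vertices of $\phi(U)\cup B\cup V_1$, so the set $A$ of unused vertices satisfies $V_0\setminus B\subset A\subset[n]\setminus B$. Since each edge of $G$ is available in both directions, Lemma~\ref{lem:span} completes the embedding.
\end{proof}

\subsection{Covering the bad vertices}\label{sec:cover}

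\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $B_1=B$, and let $B_{j+1}$ be the set of $v\in B_j$ with $d^\diamond(v,B_j)\ge(c/2)\log n$ for some $\diamond\in\{+,-\}$. By~\ref{A1}, $|B_{j+1}|(c/2)\log n\le2|B_j|\log^{1/2}n$. Hence $|B_{j+1}|\le|B_j|/\log^{1/3}n$, and $B_j=\emptyset$ for $j>4L$. The level of $v\in B$ is the largest $j$ with $v\in B_j$, and all other vertices have level 0.

For $v\in B$, let $\Gamma(v,\diamond)$ be the set of vertices of $N^\diamond(v)\cap V_1$ with lower level than $v$. By~\ref{A2}, $|\Gamma(v,\diamond)|\ge(c/2)\log n$. Suppose that some $j\geq 1$ of these sets have a union of size less than $2j$. This union and the corresponding vertices $v$ form a set of at most $3j\le6n/L$ vertices spanning at least $(c/4)j\log n$ edges, contrary to~\ref{A1}. By Hall's theorem, we can thus choose two vertices from each $\Gamma(v,\diamond)$, all distinct.
\end{proof}

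\subsection{Expansion and connection}\label{sec:exp}

We use the following theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

\begin{theorem}[\cite{DMMPS}]\label{thm:ham}
There is an integer $C_0\ge2$ such that the following holds. Let $G$ be an $(N/2C_0)$-joined graph on $N\ge3$ vertices, with $|\Gamma_G(U)\setminus U|\ge C_0|U|$ whenever $|U|<N/2C_0$. Then $G$ is Hamiltonian.
\end{theorem}

\begin{corollary}\label{cor:ham}
Let $m\in\mathbb{N}$. If $G$ is an $m$-joined graph on $N\ge2C_0m$ vertices, and $|\Gamma_G(U)|\ge2C_0|U|$ whenever $|U|\le m$, then $G$ is Hamiltonian.
\end{corollary}
\begin{proof}
If $m<|U|<N/2C_0$, then $|\Gamma_G(U)\setminus U|\ge N-|U|-m\ge N/2\ge C_0|U|$. The other conditions of Theorem~\ref{thm:ham} are immediate.
\end{proof}

Say that $G$ \emph{$(d,m)$-expands into $W$} if $|\Gamma_G(U)\cap W|\ge2d|U|$ for each $U\subset V(G)$ with $|U|\le2m$. As usual, this can be arranged by deleting sets which do not expand.

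\begin{lemma}\label{lem:clean}
Let $d,m,b\in\mathbb N$ with $b\le m$, and let $w\ge24dm$. Suppose that $G$ has an edge between any two disjoint sets with sizes at least $b$ and $w/2$. Let $W_1,W_2\subset V(G)$, possibly equal, have size at least $w$. Then there is a set $B$ with $|B|<2b$ such that $G-B$ $(d,m)$-expands into both $W_1\setminus B$ and $W_2\setminus B$.
\end{lemma}
\begin{proof}
Start with $B_1=B_2=\emptyset$, and write $B=B_1\cup B_2$. While some $U\subset V(G)\setminus B$ violates the expansion into some $W_j\setminus B$, add $U$ to $B_j$. Throughout, $|(\Gamma_G(B_j)\cap W_j)\setminus B|\le2d|B_j|$. If $|B|$ ever reaches $2b$, then at the first such time $|B|\le4m$ and some $B_j$ has size at least $b$. This $B_j$ has no edge to $W_j\setminus(B\cup\Gamma_G(B_j))$, which has size at least $w-4m-8dm\ge w/2$, a contradiction.
\end{proof}

Next we give a version of the tree embedding method of Friedman and Pippenger~\cite{FP}, with the removal of leaves used in~\cite{Glebov,M19,DKN}. We include the proof since we need it for both graphs and digraphs.

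Let $I$ and $W$ be finite sets, let $\Gamma(u)\subset W$ for each $u\in I$, and write $\Gamma(U)=\bigcup_{u\in U}\Gamma(u)$. An \emph{assignment} is a map $\psi:Z\to I$, where $Z\subset W$ and $w\in\Gamma(\psi(w))$ for each $w\in Z$. The \emph{load} of $u$ is $|\psi^{-1}(u)|$. Given $d,m\in\mathbb N$, the assignment is \emph{extendable} if
\begin{equation}\label{eq:ext}
f(U):=|\Gamma(U)\setminus Z|+|\psi^{-1}(U)|-d|U|\ge0\quad\text{for all }U\subset I\text{ with }|U|\le2m.
\end{equation}

\begin{lemma}\label{lem:FP}
Suppose that $|\Gamma(U)|\ge2d|U|$ whenever $|U|\le2m$. Then the empty assignment is extendable, as is any restriction of an extendable assignment. If $\psi$ is extendable, $|Z|<dm$ and $u$ has load less than $d$, then some $w\in\Gamma(u)\setminus Z$ can be assigned to $u$ while keeping $\psi$ extendable.
\end{lemma}
\begin{proof}
The first claim is clear. If removing $w$ from $Z$ decreases $|\psi^{-1}(U)|$, then $w\in\Gamma(U)$, so $|\Gamma(U)\setminus Z|$ increases. This proves the second.

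Call $U$ \emph{tight} if $|U|\le2m$ and $f(U)=0$. A tight set has $d|U|\le|Z|$, and so $|U|<m$. As $f$ is submodular, the union of two tight sets is therefore tight. Thus the union $U^*$ of all tight sets not containing $u$ is tight, and
\[
0\le f(U^*\cup\{u\})=|\Gamma(u)\setminus(Z\cup\Gamma(U^*))|+|\psi^{-1}(u)|-d.
\]
Hence we can assign some $w\in\Gamma(u)\setminus(Z\cup\Gamma(U^*))$ to $u$. This lowers $f(U)$, by 1, only if $u\notin U$ and $w\in\Gamma(U)$, and no such $U$ is tight.
\end{proof}

When a graph $G$ expands into $W$, we apply this with $I=V(G)$ and $\Gamma(u)=N_G(u)\cap W$, and consider only assignments in which all vertices of $W\setminus Z$ have load 0. We mainly use the parameters
\[
\bar d=\lfloor\log^{1/3}n\rfloor,\qquad \bar m=\lfloor n/(1000\bar d)\rfloor,\qquad \ell_0=2\lceil4L\rceil+1.
\]

\begin{lemma}\label{lem:conn}
Let $G$ be $\bar m$-joined and $(\bar d,\bar m)$-expand into $W$. Let $\psi:Z\to V(G)$ be extendable with $|Z|\le n/2000$, and let $x,y\in V(G)\setminus W$ be distinct, with loads less than $\bar d$. Then there is an $x,y$-path of length $\ell_0$ with interior in $W\setminus Z$. Moreover, $\psi$ has an extendable extension to this interior, in which the loads of $x$ and $y$ rise by 1 and no other load outside $W$ changes.
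\end{lemma}
\begin{proof}
Let $r=\lceil4L\rceil$, so that $\bar d^{\,r-1}\ge\bar m$. Take a rooted tree of depth $r$ with $\lceil\bar m/\bar d^{\,r-j}\rceil$ vertices at depth $j$, in which each vertex has at most $\bar d$ children. It has $O(\bar m)=o(n)$ vertices, and its root has one child. Use Lemma~\ref{lem:FP} to grow disjoint copies of it from $x$ and $y$, assigning each vertex to its parent. Some edge joins the two sets of $\bar m$ vertices at depth $r$, which gives the path. Restrict the assignment to $Z$ and the interior of this path.
\end{proof}

Call a graph on $[n]$ \emph{well-joined} if it has an edge between any disjoint sets $S,S'$ with $|S||S'|\ge n^2\log^{[3]}n/\log n$. For fixed $c>0$, $G(n,c\log n/n)$ is well-joined with probability at least $1-4^n\exp(-cn\log^{[3]}n)$, and so with very high probability. Lemma~\ref{lem:clean}, with $w=n/40$ and $b=\lceil80n\log^{[3]}n/\log n\rceil$, gives the following.

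\begin{corollary}\label{cor:clean}
Let $G$ be an induced subgraph of a well-joined graph, and let $W_1,W_2\subset V(G)$ have size at least $n/40$. Then $G$ is $\bar m$-joined, and there is a set $B\subset V(G)$ with $|B|\le200n\log^{[3]}n/\log n$ such that $G-B$ $(\bar d,\bar m)$-expands into both $W_1\setminus B$ and $W_2\setminus B$.\qed
\end{corollary}

\subsection{Linking systems from products of permutations}

\begin{defn}
Let $H$ be a graph and let $T\subset V(H)$ have even size. Then $H$ is a \emph{$T$-linking system} if, for every partition of $T$ into pairs, $V(H)$ can be partitioned into paths of equal length, one joining each pair. We call these paths \emph{tracks}.
\end{defn}

We need the following case of a theorem of Gill, Lifshitz, Pyber and Szab\'o.

\begin{theorem}[{\cite[Theorem 1.3]{GLPS}}]\label{thm:GLPS}
There is some $\rho\in\mathbb N$ such that, if $S$ is a non-abelian finite simple group and $\Pi\subset S$ satisfies $|\Pi|\ge|S|^{1/2}$, then $S$ is a product of $\rho$ conjugates of $\Pi$.
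\end{theorem}

Fix $\eta=10^{-6}/\rho$.

\begin{lemma}\label{lem:link}
Let $G$ be well-joined and let $V_0\subset[n]$ satisfy $|V_0|\ge n/4$. Then there is a set $V^*\subset V_0$ with $|V^*|\ge n/5$ such that, for every $T\subset V^*$ of even size between $\eta n/L$ and $3\eta n/L$, $G[V_0]$ contains a $T$-linking system with at most $n/2000$ vertices.
\end{lemma}
\begin{proof}
Take $W_0\subset V_0$ of size $\lceil n/40\rceil$. By Corollary~\ref{cor:clean}, there is a set $B_0$ of size $o(n)$ such that $G-B_0$ $(\bar d,\bar m)$-expands into $W_0\setminus B_0$. Let $V^*=V_0\setminus(W_0\cup B_0)$.

Given $T=\{y_{0,1},\ldots,y_{0,k}\}$, choose distinct vertices $x_{j,i},y_{j,i}\in V^*\setminus T$ for $j\in[\rho]$ and $i\in[k]$. We will join pairs of these vertices by Lemma~\ref{lem:conn}, using paths of length $\ell_0$ with disjoint interiors in $W_0\setminus B_0$. The lemma always applies, because each vertex will be an end of at most two paths, and the number of vertices in use will be at most
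\begin{equation}\label{eq:size}
\tfrac k2\big((4\rho+1)\ell_0+1\big)\le70\eta\rho n\le n/2000.
\end{equation}

Let permutations act on the right. For each $\pi\in\Alt(k)$ separately, start from the empty assignment and join $x_{j,i}$ to $y_{j,i\pi}$ for all $j\in[\rho]$ and $i\in[k]$. Let $\mathcal P_j(\pi)$ be the set of the $k$ paths with index $j$, and let $Z_j(\pi)$ be the set of their interior vertices. The tuple $(Z_1(\pi),\ldots,Z_\rho(\pi))$ takes at most $(\rho+1)^n$ values, while $\log|\Alt(k)|=\Omega(n\log\log n)$. Therefore it takes some value $(Z_1,\ldots,Z_\rho)$ on a set $\Pi$ of at least $|\Alt(k)|^{1/2}$ permutations.

Apply Theorem~\ref{thm:GLPS}. Merging adjacent conjugating elements, and cancelling the last one, we get $\sigma_1,\ldots,\sigma_\rho\in\Alt(k)$ with
\begin{equation}\label{eq:prod}
\sigma_1\Pi\sigma_2\Pi\cdots\sigma_\rho\Pi=\Alt(k).
\end{equation}
Any one member of $\Pi$ provides an extendable assignment with domain $Z_1\cup\dots\cup Z_\rho$. Continuing from this assignment, join $y_{j-1,i}$ to $x_{j,i\sigma_j}$ for all $j\in[\rho]$ and $i\in[k]$, and join $y_{\rho,2i-1}$ to $y_{\rho,2i}$ for all $i\in[k/2]$. Call these the \emph{fixed paths}, and let $H$ be the subgraph of $G$ induced by their vertices and $Z_1\cup\dots\cup Z_\rho$. Its order is the left-hand side of~\eqref{eq:size}.

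Consider any partition of $[k]$ into pairs. Some permutation $\pi$ maps these pairs to the pairs $\{2i-1,2i\}$. Following $\pi$ by the transposition $(1\,2)$ if necessary, we may assume that $\pi$ is even. By~\eqref{eq:prod}, $\pi=\sigma_1\pi_1\cdots\sigma_\rho\pi_\rho$ with each $\pi_j\in\Pi$. As $Z_j(\pi_j)=Z_j$, the fixed paths and $\mathcal P_1(\pi_1),\ldots,\mathcal P_\rho(\pi_\rho)$ are internally disjoint and cover $V(H)$. They lead from $y_{0,i}$ to $y_{\rho,i\pi}$ for each $i$, and so their union consists of $k/2$ paths of length $(4\rho+1)\ell_0$ joining the required pairs.
\end{proof}

\subsection{Choosing the terminals}

To attach other paths to a linking system, we need terminals which are easy to reach, and which can be matched to each other when they are not used. This is in the spirit of the matchmaking sets in~\cite{Glebov,M19,CLZ}.

\begin{lemma}\label{lem:term}
Let $c>0$, $G=G(n,c\log n/n)$ and $V^*\subset[n]$ with $|V^*|\ge n/5$. With very high probability, there are sets $R\subset T\subset V^*$ such that $|T|$ is even, $\eta n/L\le|T|\le3\eta n/L$, $|R|\ge\eta n/2L$, and $G[T\setminus R']$ has a perfect matching for every $R'\subset R$ of even size.
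\end{lemma}
\begin{proof}
Let $r=\lceil\eta n/L\rceil$ and $m=\lfloor r/24C_0\rfloor$. A given set of $2r$ vertices fails to induce an $m$-joined graph with probability at most $3^{2r}\exp(-m^2c\log n/n)=\exp(-\Omega(r\log\log n))$. There are $\lfloor n/10r\rfloor$ disjoint such sets in $V^*$, so with probability $1-\exp(-\Omega(n\log\log n))$ one of them, $T_0$ say, induces an $m$-joined graph.

Take $T_1\subset T_0$ of size $r$. By Lemma~\ref{lem:clean} with $b=m$ and $w=r$, there is a set $B$ with $|B|<2m$ such that $G[T_0\setminus B]$ $(C_0,m)$-expands into $T_1\setminus B$. Let $R=T_0\setminus(T_1\cup B)$, with one vertex removed if necessary so that $T=(T_1\setminus B)\cup R$ has even size. The size bounds hold, and each graph $G[T\setminus R']$ is Hamiltonian by Corollary~\ref{cor:ham}.
\end{proof}

\begin{lemma}\label{lem:match}
For each $c>0$ there is some $\zeta>0$ such that the following holds. Let $G=G(n,c\log n/n)$, and let $R,V'\subset[n]$ be disjoint, with $|R|\ge\eta n/2L$ and $|V'|\ge n/5$. With very high probability, there is a set $W\subset V'$ with $|W|\ge n/10$ such that any set of at most $\zeta|R|$ vertices of $W$ can be matched into $R$.
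\end{lemma}
\begin{proof}
Let $\theta=c\eta/4$, $\Delta=\theta\log\log n$ and $\zeta=e^{-4/\theta}$. Each vertex of $V'$ has on average at least $2\Delta$ neighbours in $R$. Call it \emph{poor} if it has fewer than $\Delta$. Vertices are poor independently with probability $o(1)$, so with very high probability at most $n/20$ are poor.

Call a set $S\subset V'$ \emph{deficient} if $|S|\le\zeta|R|$, no vertex of $S$ is poor, and $|\Gamma_G(S)\cap R|<|S|$. Let $q_S$ be the probability of this. Given its size, the neighbourhood of a vertex in $R$ is uniformly distributed. Hence, for $1\le j\le\zeta|R|$,
\[
\sum_{|S|=j}q_S\le\binom nj\binom{|R|}{j}\Big(\frac{j}{|R|}\Big)^{\Delta j}\le\Big(\frac{e^2n}{|R|}\,\zeta^{\Delta-2}\Big)^j\le(\log n)^{-2j}.
\]
Disjoint sets are deficient independently. The probability that some disjoint deficient sets have total size at least $n/20$ is therefore at most
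\[
(\log n)^{-n/20}\prod_S\big(1+(\log n)^{|S|}q_S\big)\le(\log n)^{-n/20}\exp\Big(\sum_{j\ge1}(\log n)^{-j}\Big)\le2(\log n)^{-n/20}.
\]
Form $W$ from $V'$ by deleting the poor vertices and a maximal family of disjoint deficient sets. With very high probability $|W|\ge n/10$, and Hall's theorem gives the matchings.
\end{proof}

\subsection{Partitioning into short paths}\label{sec:span}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
We may assume that $G\supset G_1\cup G_2\cup G_3$, where these are independent copies of $G(n,c\log n/3n)$. Take $\zeta$ from Lemma~\ref{lem:match} for $c/3$, and let $K_1$ be large in terms of $\eta$ and $\zeta$.

\phead{Choosing $B$.} Each of the following steps succeeds with very high probability. Reveal $G_1$, which is well-joined, and take $V^*$ from Lemma~\ref{lem:link}. Reveal $G_2$, and take $R\subset T\subset V^*$ from Lemma~\ref{lem:term}. Let $H\subset G_1[V_0]$ be a $T$-linking system with $|H|\le n/2000$. Reveal $G_3$, and take $W\subset V_0\setminus V(H)$ from Lemma~\ref{lem:match}.

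Choose disjoint sets $W_1,W_2\subset W$ of size $\lceil n/40\rceil$, and let $B$ be given by Corollary~\ref{cor:clean} for $G_1-V(H)$. Thus $B\cap V(H)=\emptyset$, and $G'=G_1-V(H)-B$ $(\bar d,\bar m)$-expands into both $W_1\setminus B$ and $W_2\setminus B$.

\phead{Dividing up the lengths.} Let $A$ and $n_i,x_i,y_i$, $i\in[k]$, be as in the lemma. As $|A|\ge n/5$, we have $n/15K_1L\le k\le n/K_1L$. Let $q=|T|/2$, so that each track has $|H|/q$ vertices. By the choice of $K_1$,
\[
2k\le q,\qquad4k\le\zeta|R|,\qquad k(\ell_0+1)\le n/2000.
\]
Choose integers $2\le q_i\le2q/k$ with sum $q$, and let $n_i'=n_i-(\ell_0+1)-q_i|H|/q$. Since $q_i|H|/q\le2|H|/k\le K_1L/2$, we have $n_i'\ge4$.

Let $A_1=A\setminus(V(H)\cup W_2)$, which contains $W_1\setminus B$, and let $N_2=|W_2\setminus B|-k(\ell_0+1)$. Then $\sum_in_i'=|A_1|+N_2$ and $|A_1|,N_2\ge n/50\ge2k$. We can therefore choose integers $2\le a_i\le n_i'-2$ with sum $|A_1|$.

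\phead{Covering the vertices outside $H$.} By Corollary~\ref{cor:ham}, $G'[A_1]$ is Hamiltonian, so $A_1$ can be partitioned into paths $Q_i$ with $a_i$ vertices. Now use the expansion of $G'$ into $W_2\setminus B$, starting from the empty assignment. For each $i$, join $x_i$ to the first vertex of $Q_i$ by Lemma~\ref{lem:conn}. Then use Lemma~\ref{lem:FP} to assign a new vertex $u_i$ to the last vertex of $Q_i$, and a new vertex $v_i$ to $y_i$. No load outside $W_2$ exceeds 2.

The set $A_2$ of unused vertices of $W_2\setminus B$ has size $N_2$. Its vertices have load 0, so by~\eqref{eq:ext} we have $|\Gamma_{G'}(U)\cap A_2|\ge\bar d|U|$ for each $U\subset A_2$ with $|U|\le\bar m$. By Corollary~\ref{cor:ham} again, $A_2$ can be partitioned into paths $Q_i'$ with $n_i'-a_i$ vertices. Let $u_i'$ and $v_i'$ be the ends of $Q_i'$.

\phead{Linking.} The $4k$ vertices $u_i,u_i',v_i',v_i$ are distinct and lie in $W$, so $G_3$ has a matching $w\mapsto\hat w$ from them into $R$. The other vertices of $T$ have a perfect matching in $G_2$, with $q-2k$ edges. Allocate $q_i-2$ of these edges to each $i$. If $i$ receives $b_1b_1',\ldots,b_jb_j'$, then pair up the list
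\[
\hat u_i,\ \hat u_i',\ \hat v_i',\ b_1,\ b_1',\ \ldots,\ b_j,\ b_j',\ \hat v_i
\]
by taking its first two entries, its next two, and so on. Over all $i$, this partitions $T$ into pairs. Take the corresponding tracks in $H$.

Let $P_i$ run through the interior of the path from $x_i$ to $Q_i$, then $Q_i$, then $u_i$, the track from $\hat u_i$ to $\hat u_i'$, the path $Q_i'$, the other $q_i-1$ tracks for $i$ joined by the allocated edges, and finally $v_i$. This path has $(\ell_0-1)+n_i'+2+q_i|H|/q=n_i$ vertices, and the paths $P_i$ partition $A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:process}}\label{sec:process}

We collect properties of the process in Section~\ref{sec:props} and study its vertices of low degree in Section~\ref{sec:low}. We then prove Theorem~\ref{thm:process} and deduce the theorems in the introduction.

\subsection{Properties of the random digraph process}\label{sec:props}

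Give each possible edge an independent uniform label in $[0,n]$, and let $D(x)$ consist of the edges with label at most $x$. Then $D(x)$ is distributed as $D(n,x/n)$, and runs through the random digraph process as $x$ increases. Let $\tau$ be the time at which $D_{m_0}$ is reached, and set
\[
x_0=0.5\log n,\qquad x_1=0.6\log n,\qquad x_2=2\log n,\qquad c=10^{-5}.
\]
Let $s(x)$ count the turns of $D(x)$, and let $t(x)$ count its vertices with in- and out-degree both at most 1. Both are non-increasing, and for $x\ge\tau$ the latter counts the straight vertices. For $x=x(n)\in[x_0,x_2]$,
\begin{equation}\label{eq:means}
\E s(x)=(2+o(1))ne^{-x}\qquad\text{and}\qquad\E t(x)=(1+o(1))nx^2e^{-2x}.
\end{equation}
The degrees of two vertices are independent apart from the two possible edges between them. By Chebyshev's inequality, each of $s(x)$ and $t(x)$ is therefore with high probability asymptotic to its mean, provided that this mean tends to infinity.

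Working independently for each possible edge, write $D(x_0)=E_0\cup E_1$, where $E_0$ and $E_1$ are independent binomial random digraphs and $E_1$ has edge probability $c\log n/n$. Then $E_0$ has edge probability $p_0\ge0.499\log n/n$. Call a pair $(v,\diamond)$ \emph{low} if $|N^\diamond_{E_0}(v)|\le10c\log n$, and let $Y$ be the set of vertices belonging to a low pair. For $x\ge x_0$, all the turns and straight vertices of $D(x)$ lie in $Y$.

\begin{lemma}\label{lem:props}
For each fixed $0<\gamma\le0.01$, the following hold with high probability.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item $\tau>x_0$, $t(x_1)=0$ and $s(x_1)\ge n^{0.39}$. All in- and out-degrees in $D(x_2)$ lie between $2$ and $10\log n$.\label{C1}
\item In $D(x_2)$, a vertex set $S$ spans at most $\frac12|S|\log^{1/2}n$ edges if $|S|\le n/\log^{2/3}n$, and at most $2|S|$ edges if $|S|\le n^{0.99}$.\label{C2}
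\item $|Y|\le n^{0.52}$. No connected subgraph of $D(x_2)$ with at most $7$ vertices contains three low pairs, or contains both a low pair and a cycle.\label{C3}
\item At most $n^{0.03}$ vertices of $Y$ are within distance $2$ in $D(x_2)$ of another vertex of $Y$. Each of them has in- and out-degree at least $2$ in $D(x_1)$.\label{C4}
\item Let $x\in[x_0,x_2]$, and let $S\neq\emptyset$ be the set of turns or the set of straight vertices of $D(x)$. Then at most $n^{-\gamma}|S|$ pairs from $S$ are within distance $\ell(|S|)-7\gamma L$ in $D(x)$.\label{C5}
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{C1}: The underlying graph of $D(x_0)$ is binomial with edge probability at most $\log n/n$, so it is likely to have a vertex of degree at most 1 (see~\cite{B01}). Such a vertex is in $Y$, and by~\ref{C3} it lies on no cycle of length 2. Hence $\tau>x_0$. The rest follows from~\eqref{eq:means} and binomial tail bounds.

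\smallskip\noindent\ref{C2}: Some set of $j$ vertices spans at least $aj$ edges with probability at most
\[
\left(\frac{en}{j}\Big(\frac{2ej\log n}{an}\Big)^a\right)^j.
\]
For $a=2$ this is $O(j\log^2n/n)^j$. For $a=\frac12\log^{1/2}n$ and $j\le n/\log^{2/3}n$, it is at most $(e(j/n)^{a/5-1})^j$. In both cases the sum over the relevant $j$ is $o(1)$.

\smallskip\noindent\ref{C3} and~\ref{C4}: The expected number of connected subgraphs of $D(x_2)$ on at most 7 vertices is $n^{1+o(1)}$, and the expected number of these containing a cycle is $n^{o(1)}$. Fix the vertex set $S$ of such a subgraph. For distinct pairs $(v,\diamond)$ with $v\in S$, the sets of possible $\diamond$-edges between $v$ and $[n]\setminus S$ are disjoint. Looking only at these edges, each requirement that a pair is low contributes an independent factor of at most
\[
\P\big(\mathrm{Bin}(n-7,p_0)\le10c\log n\big)\le n^{-0.499+o(1)}(5000e)^{10c\log n}\le n^{-0.49}.
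\]
Similarly, requiring a $\diamond$-degree of at most 1 in $D(x_1)$ contributes $n^{-0.6+o(1)}$. Thus $\E|Y|\le2n^{0.51}$. Up to factors $n^{o(1)}$, the expected numbers of the two configurations in~\ref{C3} are at most $n^{-0.47}$ and $n^{-0.49}$. Likewise, the expected number of the vertices in~\ref{C4} is at most $n^{0.02}$, and of those violating its degree condition at most $n^{-0.09}$. Now apply Markov's inequality.

\smallskip\noindent\ref{C5}: A straight vertex of $D(x)$ has total degree at most 2 in $D(x_0)$. The expected number of paths in $D(x_2)$ of length at most $(1-7\gamma)L$ between two such vertices is at most $n^{1+o(1)}(4\log n)^{(1-7\gamma)L}n^{-2}=o(1)$. This deals with straight vertices.

For turns, consider the boundedly many times $y=x_0+j\gamma\log n\le x_2$, where $j\geq 0$ is an integer. The expected number of paths in $D(x_2)$ of length at most $r=(y-5\gamma\log n)/\log\log n$ between two turns of $D(y)$ is
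\[
O\big(n(4\log n)^re^{-2y}\big)=n^{1-5\gamma+o(1)}e^{-y}.
\]
So, with high probability, for each $y$ there are at most $n^{1-4\gamma}e^{-y}$ such paths, and $s(y)\ge ne^{-y}$ whenever $ne^{-y}\ge n^\gamma$.

Let $y\le x\le y+\gamma\log n$ with $s(x)\ge1$. Then $s(x)\ge n^{1-2\gamma}e^{-y}$. Indeed, either this bound is at most 1, or it follows from the bound on $s(y+\gamma\log n)$. Therefore $\ell(s(x))-7\gamma L\le r$. As turns of $D(x)$ are turns of $D(y)$, there are at most $n^{1-4\gamma}e^{-y}\le n^{-\gamma}s(x)$ close pairs.
\end{proof}

By~\ref{C3}, we have $\ell(h)\ge0.48L$ whenever $1\le h\le|Y|$.

\subsection{Low degree vertices and short connections}\label{sec:low}

Suppose that~\ref{C1}--\ref{C4} hold. Let $Y^+$ consist of $Y$ and all its neighbours in $D(x_2)$, so that $|Y^+|\le n^{0.6}$. A neighbour $w$ of $v\in Y$ is \emph{private} if $w\notin Y$ and $v$ is the only neighbour of $w$ in $Y$, in the digraph $D(x_2)$.

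By~\ref{C3}, two paths of length 1 or 2 from a vertex $v$ to $Y\setminus\{v\}$ which leave $v$ through different neighbours must end at different vertices. Using~\ref{C3} again to count low pairs, we get the following.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item Each $v\notin Y$ has at most two neighbours in $Y^+$.\label{D1}
\item Each $v\in Y$ lies on no cycle of length 2 and has at most one non-private neighbour. It has none if $(v,+)$ and $(v,-)$ are both low.\label{D2}
\end{enumerate}

There are three \emph{roles} in an oriented cycle factor: source, sink and straight. At time $x$, we say that $v\in Y$ \emph{can play} these roles if in $D(x)$ it has, respectively, two private out-neighbours, two private in-neighbours, or one of each.

\begin{lemma}\label{lem:roles}
Let $x\in[\tau,x_2]$. Every straight vertex of $D(x)$ can play the straight role, and every other vertex of $Y$ can play the role of a source or a sink. The number of vertices of $Y$ which cannot play the straight role is between $s(x)$ and $(1+n^{-0.3})s(x)$.
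\end{lemma}
\begin{proof}
We use~\ref{D2}. If $v\in Y$ is in only one low pair, then it has at least $10c\log n-1$ private neighbours of the other kind. If $v$ is in two low pairs, as all straight vertices are, then it has at least two neighbours in $D(x)$, all private. This gives the first statement.

No turn of $D(x)$ can play the straight role. Any other vertex of $Y$ which cannot do so has a non-private neighbour, and has in- or out-degree 1 in $D(x)$. By~\ref{C4}, there is no such vertex if $x\ge x_1$. If $x<x_1$, then there are at most $n^{0.03}$ of them, while $s(x)\ge n^{0.39}$.
\end{proof}

Next we split the vertices using the Local Lemma, as in~\cite[Lemma 3.2]{M21}. Consider the sets $N_{E_0}^\diamond(v)$ with $v\notin Y$, together with the blocks of a partition of $[n]$ into sets of size between $\log n$ and $2\log n$. Each of these sets has size $\Theta(\log n)$ and meets $O(\log^2n)$ others. In a uniformly random 3-colouring of $[n]$, the probability that some colour takes less than a $0.3$ proportion of a given set is $n^{-\Omega(1)}$. By the Local Lemma, there is a colouring for which this happens in none of the sets. Fix one, depending only on $E_0$, and let $V_0,V_1,V_2$ be its colour classes with $Y^+$ removed. By~\ref{D1},
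\begin{equation}\label{eq:parts}
|V_j|\ge n/4\quad\text{and}\quad d^+_{E_0}(v,V_j),\,d^-_{E_0}(v,V_j)\ge c\log n\qquad\text{for all }v\notin Y\text{ and }j\in\{0,1,2\}.
\end{equation}

Thus $E_0$ is $c$-pseudorandom with respect to $(Y,V_0,V_1)$. The sets $V_0$ and $V_1$ depend on $E_1$, but given $E_0$ there are at most $3^n$ possibilities for them. By a union bound, with high probability the conclusion of Theorem~\ref{thm:main} holds for $(Y,V_0,V_1)$.

Take $K_0$ from that theorem and let $M=\lceil K_0L\rceil+3$. We use $V_2$ to make connections which are too short for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:short}
For each fixed $0<\gamma\le0.01$, the following holds with high probability. For every non-empty $X\subset Y^+\setminus Y$, there are disjoint sets $T_v\subset V_2$, $v\in X$, with the following property.

Let $P,Q\subset X$ be disjoint with $|P|,|Q|\ge n^{-\gamma}|X|$, and let $J$ be an oriented path, with a specified first vertex, whose length is between $\ell(|X|)+4\gamma L$ and $M$. Then, for some $v\in P$ and $w\in Q$, $D(x_0)$ contains a copy of $J$ from $v$ to $w$ with interior in $T_v\cup T_w$.
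\end{lemma}
\begin{proof}
Condition on $E_0$ and on the labels of all possible edges meeting $Y$. This determines $Y^+$ and $V_2$, and does not affect the edges of $E_1$ within $V_2$. We may assume that $|Y^+|\le n^{0.6}$, that~\eqref{eq:parts} holds, and that $E_0$ satisfies the bounds in~\ref{C2}.

Let $I=([n]\setminus Y)\times\{+,-\}$, $\Gamma(v,\diamond)=N_{E_0}^\diamond(v)\cap V_2$, $d=\lfloor c\log n/20\rfloor$ and $m=\lfloor n^{0.9}\rfloor$. If $U\subset I$ had $|U|\le2m$ and $|\Gamma(U)|<2d|U|$, then at most $3d|U|\le n^{0.99}$ vertices would span at least $c|U|\log n/2\ge10d|U|$ edges, contrary to~\ref{C2}. Hence Lemma~\ref{lem:FP} applies.

Fix $X$, and let $r$ be the least integer with $d^{2r}\ge n^{1+3\gamma}/|X|$. As $\log d=(1-o(1))\log\log n$, we have $2r+1\le\ell(|X|)+4\gamma L$. Consider the following rooted oriented tree of depth $M$. A vertex at depth less than $r$ has $d$ children which are out-neighbours and $d$ which are in-neighbours. Every other vertex at depth less than $M$ has one child of each kind. In total, $|X|$ copies of this tree have at most
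\[
|X|d^r2^{M+1}\le\big(|X|n^{1+3\gamma}\big)^{1/2}n^{o(1)}<dm
\]
vertices. By Lemma~\ref{lem:FP}, we can grow disjoint copies in $E_0$ from the vertices $v\in X$. Let $T_v\subset V_2$ be the set of non-root vertices in the copy at $v$.

Given $P$, $Q$ and $J$, delete the $(r+1)$st edge of $J$. This leaves two paths, each of length at least $r$. Each tree contains $d^r$ copies of each of them, with the corresponding end of $J$ at the root and with distinct other ends. There are thus $|P||Q|d^{2r}\ge|X|n^{1+\gamma}$ possible edges within $V_2$, any one of which would complete a suitable copy of $J$. The probability that $E_1$ has none of them is at most $\exp(-|X|n^\gamma)$. For each $k\geq 1$ there are $n^{O(k)}$ choices of $(X,P,Q,J)$ with $|X|=k$, so a union bound completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process} from Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
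Let $K=24K_0$, $K_\eps=100K_0/\eps$ and $\gamma=\eps/100$. Suppose that the likely events of Sections~\ref{sec:props} and~\ref{sec:low} hold. As $s(x_2)=t(x_2)=0$, it suffices to consider $D(x)$ for $x\in[\tau,x_2]$. Write $s=s(x)$ and $t=t(x)$.

\phead{Parts (iii) and (iv).} Let $F$ be an oriented cycle factor of $D(x)$. Every turn of $D(x)$ is a turn of $F$. Every turn of $F$ is within distance $L$ of a set attaining $\alpha(F)$, so the turns of $F$ are covered by $6\alpha(F)$ paths of length at most $0.4L$. Hence at least $s-6\alpha(F)$ pairs of turns of $D(x)$ are within distance $0.4L$. By~\ref{C5}, $s-6\alpha(F)\le n^{-\gamma}s$, so $\alpha(F)\ge s/7$.

If $F=C_{n,\lambda}$, then the turns of $D(x)$ lie on a path with $\lambda$ vertices. For $s\le1$ this gives $\lambda\ge\Lambda_{-\eps}(s)$. For $s\ge2$, applying~\ref{C5} to consecutive turns of $D(x)$ on this path gives
\[
\lambda-1\ge(s-1-n^{-\gamma}s)(\ell(s)-7\gamma L)\ge(1-\eps)(s-1)\ell(s).
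\]
Every straight vertex of $D(x)$ is straight in $F$, and the same arguments give the bounds involving $t$.

\phead{Set-up for (i) and (ii).} Let $F$ be as in (i) or (ii). Using Lemma~\ref{lem:roles}, we give each vertex of $Y$ a role that it can play, as follows.
\begin{itemize}
\item If $\lambda(F)\ge n/2$, call the straight vertices of $F$ \emph{scarce} and the straight vertices of $D(x)$ \emph{hard}. Give the hard vertices the straight role, and make each other vertex of $Y$ a source or a sink.
\item If $\lambda(F)<n/2$, call the turns of $F$ \emph{scarce}, and call $v\in Y$ \emph{hard} if it cannot play the straight role. Make each hard vertex a source or a sink, and give the other vertices of $Y$ the straight role.
\end{itemize}
Let $h$ be the number of hard vertices, so that $h=t$ in the first case and $s\le h\le(1+n^{-0.3})s$ in the second. As $F$ has equally many sources and sinks, the role of any vertex which is not hard occurs at least $n/4$ times in $F$. For each $v\in Y$, choose two private neighbours witnessing its role, and call them its \emph{anchors}. All anchors are distinct and lie in $Y^+\setminus Y$.

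We will give each $v\in Y$ a \emph{position}, which is a vertex of $F$ with the same role. We map this position to $v$, and its two neighbours to the anchors of $v$, respecting directions. (For a source or a sink, fix either of the two ways to do this.) A \emph{short gap} is a path in $F$ of length less than $M$ between two positions, with no position in its interior. To \emph{fill} it is to embed the rest of it into $V_2$, using edges of $D(x)$.

It suffices to give the hard vertices positions which are pairwise at distance at least 4, and to fill their short gaps disjointly. Indeed, as $|Y|M=o(n)$, the other vertices of $Y$ can then be given positions greedily, each at distance at least $M$ from all other positions. Let $U$ consist of the positions, their neighbours and the short gaps. We have an embedding $\phi$ of $F[U]$ in $D(x)$ with image in $Y^+\cup V_2$. Moreover, $|U|\le(M+3)|Y|\le n^{0.9}$, and each component of $F-U$ has at least $M-3\ge K_0L$ vertices. So $\phi$ is a $K_0$-seed, and by Theorem~\ref{thm:main} it extends to an embedding of $F$ in $D(x)$.

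Fix a clockwise direction on each cycle of $F$. We may assume that $h\ge1$.

\phead{Choosing positions for (i).} We claim that, for each role of a hard vertex, $F$ has a set of at least $Kh/4$ vertices with that role, at most two of which lie on any path of length less than $L$. For the straight role, take a set attaining $\beta(F)$. Otherwise, a set attaining $\alpha(F)$ contains at least $Ks/2\ge Kh/4$ turns of one kind, say sinks. For sources, replace each of these sinks by the next turn clockwise. A path containing three of the resulting sources contains two of the sinks, and so has length at least $L$. This proves the claim.

Choose positions for the hard vertices one at a time from these sets, keeping them at distance at least $M$ from each other. Each position excludes at most $2\lceil2M/L\rceil\le6K_0$ vertices of each set. As $6K_0(h-1)<Kh/4$, this succeeds, and there are no short gaps.

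\phead{Choosing positions for (ii).} If $h=1$, then $F$ has a scarce vertex, and hence a vertex with the required role. So suppose that $h\ge2$. Let $X$ be the set of the $2h$ anchors of hard vertices, and take the sets $T_v$ from Lemma~\ref{lem:short}. Let
\[
u=\lceil2hn^{-\gamma}\rceil,\qquad k=\lceil\log n\rceil,\qquad r=\lceil\ell(h)+4\gamma L\rceil+2.
\]
We first choose $h$ positions with the right multiset of roles, in groups which we call \emph{chains}. If $u=1$, all the positions form one chain. If $u\ge2$, then for each role held by $h'$ hard vertices we form $\max\{0,\lfloor h'/k\rfloor-2u\}$ chains of $k$ positions with that role. Each of the at most $(2u+1)k$ other positions with that role is a chain by itself. As $u\le4hn^{-\gamma}$ when $u\geq 2$, in both cases the number of chains is $1+o(h)$.

From each cycle of $F$, delete a path with $M$ vertices which contains at most an $M/K_\eps L\le\eps/50$ proportion of the scarce vertices of that cycle. Such a path exists by averaging. List the remaining scarce vertices as $z_1,\ldots,z_N$, going clockwise along each remaining path in turn. By the hypothesis on $F$ and the bounds on $h$,
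\[
N\ge(1+\eps/2)(h-1)\ell(h).
\]
If the scarce vertices are turns, then every cycle with a turn contributes at least two terms to the list, and its terms alternate between sources and sinks. So, in either case, any three consecutive terms include every role we need.

Choose the positions from the list, chain by chain. The first has index at most 3. Each later index exceeds the previous one by between $r$ and $r+2$ within a chain, and by between $M$ and $M+2$ at the start of a new chain. The list is long enough, since the last index is at most
\[
3+(h-1)(r+2)+o(hM)\le(1+\eps/10)(h-1)\ell(h)\le N.
\]
A short gap cannot contain a deleted path. It therefore runs clockwise between two successive positions, and its length is at least the difference of their indices. Thus these positions are in the same chain, and the gap has length at least $r$. In particular, Lemma~\ref{lem:short} applies to the path left by removing its two ends.

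\phead{Filling the gaps for (ii).} We now decide which hard vertex takes each position. We fill each short gap inside $T_v\cup T_w$, where $v$ and $w$ are the two anchors it contains. Each anchor is in at most one short gap, so these fillings are automatically disjoint.

If $u=1$, allocate the positions in any way which respects roles. Lemma~\ref{lem:short}, with $|P|=|Q|=1$, fills every short gap.

If $u\ge2$, take the chains of $k$ positions in turn. When we reach one, at least $2uk$ hard vertices with its role have no position yet. Choose disjoint sets $S_1,\ldots,S_k$ of $2u$ of them, as candidates for its successive positions. Call every vertex of $S_1$ \emph{reachable}. Call $w\in S_{j+1}$ \emph{reachable} if, for some reachable $v\in S_j$, giving positions $j$ and $j+1$ to $v$ and $w$ allows the short gap between them, if there is one, to be filled as above.

Suppose that at least $u$ vertices of $S_j$ are reachable. Then fewer than $u$ vertices of $S_{j+1}$ are unreachable, since otherwise the relevant anchors of these two sets would contradict Lemma~\ref{lem:short}. By induction, $S_k$ has a reachable vertex. Tracing back from it allocates all the positions of the chain and fills its short gaps. Finally, allocate the remaining positions in any way which respects roles. They are not ends of short gaps, so the proof is complete.
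\end{proof}

\subsection{Proof of Theorem~\ref{thm:hit}}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By~\ref{C1}, with high probability $D(x_1)\subset D_{m_1}\subset D_{m_1+1}\subset D(x_2)$, $m_1\ge m_0$ and $t_{m_1}=t_{m_1+1}=0$. Also $s_{m_1+1}=0$, so every turn of $D_{m_1}$ is an end of the next edge to arrive. By~\ref{C4}, these ends are not both turns, so $s_{m_1}=1$. Parts (i) and (ii) now follow from Theorem~\ref{thm:process}(ii) with $\eps=1/2$.

For (iii), let $\xi=e^{-2\tau}n\log n$. For fixed $w>0$, we have $\xi\ge w$ exactly when $\tau\le x(w):=\frac12\log(n\log n/w)$. The underlying graph of $D(x(w))$ is binomial, with edge probability $(\log n+\log\log n-\log w+o(1))/n$. It therefore has minimum degree at least 2 with probability tending to $e^{-w}$ (see~\cite{B01}). By~\ref{C3}, cycles of length 2 are unlikely to affect this event, so
\begin{equation}\label{eq:tau}
\P(\xi\ge w)\to e^{-w}.
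\end{equation}

By~\eqref{eq:means}, with high probability $s(x(w))=(2+o(1))\sqrt{wn/\log n}$ and $t(x(w))=(1+o(1))(w/4)\log n$. Apply this for $w$ in an arbitrarily fine finite grid, and use~\eqref{eq:tau} and the monotonicity of $s$ and $t$. This shows that the same estimates are likely to hold at time $\tau$, with $\xi$ in place of $w$. Hence, for fixed $0<\eps<1/2$, with high probability
\[
\Lambda_{\pm\eps}(s_{m_0})=(1\pm\eps+o(1))\frac{\sqrt{\xi n\log n}}{\log\log n}\qquad\text{and}\qquad\Lambda_{\pm\eps}(t_{m_0})=(1\pm\eps+o(1))\frac{\xi\log^2n}{4\log\log n}.
\]

Suppose that these estimates and the conclusions of Theorem~\ref{thm:process} hold. If $(1+2\eps)\sqrt\xi\le a$ and $(1+2\eps)\xi\le4b$, then $D_{m_0}$ contains all the factors in question, by part (ii) of that theorem. If $(1-2\eps)\sqrt\xi>a$ or $(1-2\eps)\xi>4b$, then by part (iv) it does not contain $C_{n,\lambda}$, where $\lambda$ is respectively the least or the greatest even number in the given range. Letting $\eps\to0$ and using~\eqref{eq:tau} gives the limit $1-\exp(-\min\{a^2,4b\})$.
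\end{proof}

\subsection{Proof of Theorem~\ref{thm:thres}}

\begin{proof}[Proof of Theorem~\ref{thm:thres}]
Take $K$ from Theorem~\ref{thm:process}, and let $x=np$ and $x^*=\frac12\log(n\log n)$. We may assume that $\omega\le\log\log n$. Note that $x^*\le np_F\le\log n$ for all $F$. If $x\le x^*-\omega/2$, then by~\eqref{eq:tau} $D(x)$ is likely to have no cycle factor. If $x\ge x_2$, then it is likely to contain all of $\cF(n,KL)$. We may therefore assume that $x^*-\omega/2<x<x_2$, so that~\eqref{eq:means} applies. Let $\mu=ne^{-x}$ and $\nu=e^{-2x}n\log^2n$, so that $\E s(x)=\Theta(\mu)$ and $\E t(x)=\Theta(\nu)$.

Suppose that some $F$ has $np_F\le x-\omega$. Then $x\ge x^*+\omega$, so with high probability $x\ge\tau$. By Markov's inequality, with high probability $s(x)\le e^{\omega/2}\mu$ and $t(x)\le e^{\omega/2}\nu$. Every such $F$ then satisfies
\[
1+\alpha(F)\ge e^\omega\mu\ge e^{\omega/2}s(x)\qquad\text{and}\qquad1+\beta(F)\ge e^{2\omega}\nu\ge e^{\omega/2}t(x).
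\]
As $s(x)$ and $t(x)$ are integers, $\alpha(F)\ge Ks(x)$ and $\beta(F)\ge Kt(x)$, and Theorem~\ref{thm:process}(i) applies.

If $np_F\ge x+\omega$, then $np_F>x^*$, so $\mu\ge e^\omega(1+\alpha(F))$ or $\nu\ge e^\omega(1+\beta(F))$. With high probability, $s(x)=\Omega(\mu)$ if $\mu\ge e^\omega$, and $t(x)=\Omega(\nu)$ if $\nu\ge e^\omega$. Every such $F$ then has $s(x)>7\alpha(F)$ or $t(x)>7\beta(F)$. If $x\geq\tau$, Theorem~\ref{thm:process}(iii) shows that $D(x)$ has no copy of $F$. If $x<\tau$, it has no cycle factor at all.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undir}}

\begin{proof}[Proof of Theorem~\ref{thm:undir}]
Define the graphs $G(x)$ using labels as before. With high probability, minimum degree 2 is first reached at a time $\tau\in[\log n,2\log n]$. Write $G(\log n)=G_0\cup G_1$, where $G_0$ and $G_1$ are independent binomial random graphs and $G_1$ has edge probability $c\log n/n$. Let $Y$ be the set of vertices with degree at most $10c\log n$ in $G_0$.

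We repeat the calculations for~\ref{C1}--\ref{C3}, in which membership of $Y$ now contributes a factor of at most $n^{-0.99}$. With high probability, $|Y|\le n^{0.02}$, and $G(2\log n)$ has maximum degree at most $10\log n$ and satisfies~\ref{C2}. Moreover, none of its connected subgraphs on at most 7 vertices contains two vertices of $Y$, or a vertex of $Y$ and a cycle. Thus~\ref{D1} holds, and all neighbours of vertices of $Y$ are private.

Let $E_0$ and $E_1$ be $G_0$ and $G_1$ with each edge replaced by two opposite edges. Choose $V_0$ and $V_1$ as in Section~\ref{sec:low}. Then $E_0$ is $c$-pseudorandom with respect to $(Y,V_0,V_1)$. By the same union bound, with high probability the conclusion of Theorem~\ref{thm:main} holds, now with $E_1=D^*(n,c\log n/n)$.

Let $F$ be a cycle factor with girth at least $2K_0L$, oriented arbitrarily. Greedily choose $|Y|$ vertices of $F$ which are pairwise at distance at least $M$. Map them to $Y$, and map the two neighbours of each to two neighbours of its image in $G(\tau)$. This is a $K_0$-seed, and its extension embeds the underlying graph of $F$ in $G(\tau)$.
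\end{proof}

\end{document}
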